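\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tp}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{A short proof of flatness for quantum orbits of $GL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Donin--Mudrov theorem, which describes a two-parameter
equivariant quantization of every semisimple coadjoint orbit of $GL(n,\C)$ by generators
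and relations. Flatness follows from the existence of enough matrix solutions to the
relations, and these are produced by a single resolvent identity.
\end{abstract}

\section{Introduction}

Let $G=GL(n,\C)$, let $\g$ be its Lie algebra, and let $\U_h(\g)$ be the Drinfeld--Jimbo
quantum group, with $q=e^h$. The trace form identifies a semisimple coadjoint orbit of $G$
with the variety $O$ of diagonalizable matrices having given distinct eigenvalues
$\mu_1,\ldots,\mu_k$ with given multiplicities $n_1,\ldots,n_k$. An equivariant
quantization of $O$ is a flat $\C[[t,h]]$-algebra which is a $\U_h(\g)$-module algebra and
reduces at $t=h=0$ to the polynomial algebra $\C[O]$ with its natural action.

Donin and Mudrov proved in \cite[Theorem 5.1]{DM1} that such a quantization is obtained
from the extended reflection equation algebra, generated by the entries of a matrix $L$,
by imposing the relations
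$$
(L-\mu_1)\cdots(L-\mu_k)=0,\qquad \Tr_q(L^m)=\vartheta_m,\quad m=1,\ldots,k-1.
$$
Here $\Tr_q$ is the quantum trace and the $\vartheta_m$ are explicit functions of $q$,
$t$, $\mu$. Equivariance and the classical limit are easy, and the content of the theorem
is flatness. We give a new proof of it, for all semisimple orbits and in both parameters.

The argument has three steps. First, we solve the relations in finite matrices for a
Zariski dense set of parameters. Starting from the unit matrix, we repeatedly multiply a
solution of the reflection equation on both sides by the Hecke symmetry $S$ and pass to an
eigenspace. The quantum trace of the resolvent is thereby multiplied by a simple rational
factor. The solutions are Hermitian, so this one function yields both families of
relations: its poles are the eigenvalues and its residues give the traces.

Second, we use the mere existence of these solutions to see that the relations kill no
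scalar. Nakayama's lemma shows that all invariants of the quotient algebra are scalars.
Hence the projection onto invariants is a scalar-valued functional $\int$.

Third, the pairing $\int fg$ is nondegenerate on $\C[O]$, because $O$ is a single orbit.
A matrix that is invertible at $t=h=0$ is invertible over $\C[[t,h]]$, so a basis of
$\C[O]$ stays linearly independent after quantization.

The case $k=2$ shows what the first step produces. The only trace relation is then
$$
\Tr_q(L)=\hat n_1\mu_1+\hat n_2\mu_2+t\,\hat n_1\hat n_2,
\qquad\mbox{where}\quad \hat m=\frac{1-q^{-2m}}{1-q^{-2}}.
$$
The first nontrivial solution is $L=S^2$. Its eigenvalues are $q^2$ and $q^{-2}$ and its
quantum trace is $q^2+\widehat{n-1}\,q^{-2}$, as required for $t=0$ and
$(n_1,n_2)=(1,n-1)$.

The original proof rests on the quantization by generalized Verma modules,
\cite{Ast,DGS}, and computes $\vartheta_m$ from the quantum Cayley--Hamilton and Newton
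identities, \cite{PS}. For $q=1$, the relations are connected with annihilators of
generalized Verma modules in \cite{DM2,Os}. The closest later work is Mudrov's
quantization of conjugacy classes of classical groups, \cite{M}. It finds the relations
by decomposing tensor products with quantum generalized Verma modules, and it derives
flatness from the maximality of the invariant ideal of the class,
\cite[Section 5.1]{M}. We borrow this use of maximality in the third step. We need
no Verma modules, no universal R-matrix, no Cayley--Hamilton or Newton identities, and no
prior knowledge of the flatness or the center of the reflection equation algebra.

The ingredients of the first step are known in other contexts. Our solutions are
Jucys--Murphy elements, whose use for representing reflection equation algebras is
developed in \cite{GPS,GSZ}. The recursion of Lemma \ref{step} and the resulting product
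formula appear in the work of Isaev and Ogievetsky on Hecke algebras, \cite{IO}; we
include a proof. The recursion is also known as the bubble slide, \cite{BSW}, and the
product is a $q$-analog of the Cauchy transform of Kerov's transition measure, \cite{Ke}.
For quotients of enveloping algebras, interpolated invariant traces and their
nondegeneracy are studied in \cite[Section 4.1]{ES}. Our contribution is the deduction of
the theorem from the recursion alone, by means of positivity and the pairing $\int fg$.

Section \ref{sRel} sets out the relations and their classical limit. The matrix solutions
are built in Section \ref{sSol}, and the invariants are found in Section \ref{sInv}. The
theorem is stated and proved in Section \ref{sQO}.

\section{Relations of quantum orbits}
\label{sRel}

\subsection{Hecke symmetry and quantum trace}

Put $V=\C^n$, $\kappa=q-q^{-1}$ and $\omega=1-q^{-2}$, so that $\kappa=q\omega$. In terms
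of matrix units, the standard Hecke symmetry on $V\tp V$ is
$$
S=q\sum_i e_{ii}\tp e_{ii}+\sum_{i\ne j}e_{ij}\tp e_{ji}+\kappa\sum_{i<j}e_{ii}\tp e_{jj}.
$$
For an $n\times n$ matrix $A$ with entries in any algebra, put $A_2=1\tp A$ and
$$
\Tr_q(A)=\Tr(DA),\qquad D=\mathrm{diag}(1,q^{-2},\ldots,q^{-2(n-1)}).
$$
Let $\tau=\Tr_q\tp\mathrm{id}$ denote the quantum trace over the first tensor factor. We
use the following standard identities, \cite{FRT}, which can be checked on matrix units:
\begin{gather}
S_{12}S_{23}S_{12}=S_{23}S_{12}S_{23},\qquad S-S^{-1}=\kappa,\label{hecke}\\
\tau(S^{-1})=q^{1-2n},\qquad \tau(SA_2S^{-1})=\Tr_q(A)\cdot 1.\label{markov}
\end{gather}

Let $T=\bigoplus_d T_d$ be the free $\C[[h]]$-algebra on the entries of an $n\times n$
matrix $L$, graded by degree. It is a $\U_h(\g)$-module algebra under
$x\triangleright L=\gamma(x^{(1)})Lx^{(2)}$. Here $\gamma$ is the antipode; on the left
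$x$ acts on the entries, and on the right $\U_h(\g)$ acts on $V$. This transformation rule
is preserved by products of matrices. On $V\tp V$ it holds for $L_2$, and also for $S$,
which commutes with $\U_h(\g)$. Hence the entries of any polynomial in $L$, or in $L_2$
and $S$, span a submodule. The elements $\Tr_q(L^m)$ are invariant, since
$\gamma^2(x)=D^{-1}xD$ on $V$. Invariance and the normalization $\Tr_q(1)=\hat n$
determine the quantum trace, so it is the one used in \cite{DM1}.

\subsection{The universal quantum orbit}

Fix integers $n_1,\ldots,n_k\ge0$ with sum $n$, and define
\begin{equation}\label{theta}
\vartheta_m=\sum_{j=1}^k C_j\,\mu_j^m,\qquad
C_j=\hat n_j\prod_{i\ne j}\Bigl(1+\frac{\hat n_i(\omega\mu_i+t)}{\mu_j-\mu_i}\Bigr).
\end{equation}
Expanding the product shows that $\vartheta_m$ is the function
$\vartheta_m({\bf n},q^{-2},\mu,t)$ of \cite[Subsection 4.2]{DM1}. The relations under
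study are
\begin{align}
SL_2SL_2-L_2SL_2S&=qt\,(L_2S-SL_2),\label{ere}\\
(L-\mu_1)\cdots(L-\mu_k)&=0,\label{pol}\\
\Tr_q(L^m)&=\vartheta_m,\qquad m=1,\ldots,k-1.\label{tr}
\end{align}
The first of them defines the extended reflection equation algebra.

We let the eigenvalues vary. Consider the rings
$$
R_0=\C[q^{\pm1},t,\mu_1,\ldots,\mu_k]\bigl[(\mu_i-\mu_j)^{-1}:i\neq j\bigr],\qquad
R=\C[[h]]\tp_{\C[q^{\pm1}]}R_0 .
$$
Denote by $\B_0$ the $R_0$-algebra generated by the entries of $L$ subject to
(\ref{ere})--(\ref{tr}), and put $\B=\C[[h]]\tp_{\C[q^{\pm1}]}\B_0$. No completion is
taken. The algebra $\B$ is the quotient of $R\tp_{\C[[h]]}T$ by an invariant ideal, so it
is a $\U_h(\g)$-module algebra.

\subsection{Classical limit}

\begin{lemma}\label{classical}
At $q=1$, $t=0$ and distinct $\mu_i\in\C$, relations (\ref{ere})--(\ref{tr}) define the
algebra $\C[O]$.
\end{lemma}
\begin{proof}
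Now $S$ is the flip and $C_j=n_j$. Relation (\ref{ere}) says that the generators commute,
so the other two define a subscheme of $\g$. By (\ref{pol}), a point of it has the form
$X=\sum\mu_iP_i$ with complementary projectors $P_i$. We have
$\sum_i(\mathrm{rk}\,P_i-n_i)\mu_i^m=0$ for $0\le m<k$, whence $\mathrm{rk}\,P_i=n_i$ by
the Vandermonde determinant. Thus the set of points is $O$.

Let $p(u)=\prod(u-\mu_i)$. The differential of $X\mapsto p(X)$ at such a point is
$\xi\mapsto\sum p'(\mu_i)P_i\xi P_i$. Its kernel is $[\g,X]$, the tangent space to $O$.
So the subscheme is smooth, and in particular reduced.
\end{proof}

\section{Finite dimensional solutions}
\label{sSol}

\subsection{Recursion for the resolvent}

In this section we specialize $q$ to a real number greater than $1$. Then $S$ is Hermitian
and $D$ is positive. By a {\em positive solution} we mean a positive definite Hermitian
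operator $K$ on $V\tp W$, where $W\neq0$ is a finite dimensional Hermitian space, such that
\begin{equation}\label{re}
K_2\ \mbox{ commutes with }\ SK_2S\quad\mbox{on }\ V\tp V\tp W.
\end{equation}
Viewing $K$ as a matrix with entries in $\End(W)$, we attach to it the rational function
$$
Z_K(u)=q^{-2n}+\omega u\,\Tr_q\bigl((u-K)^{-1}\bigr).
$$

\begin{lemma}\label{poles}
The eigenvalues of $K$ are exactly the poles of $Z_K$. The residue at an eigenvalue $x$ is
$\omega x\,\Tr_q(P_x)$, where $P_x$ is the spectral projector.
\end{lemma}
\begin{proof}
The residue is read off from $(u-K)^{-1}=\sum_x P_x/(u-x)$. It is nonzero, because $x>0$
and the trace of $\Tr_q(P_x)$ on $W$ is $\Tr\bigl((D\tp1)P_x\bigr)>0$.
\end{proof}

\begin{lemma}\label{step}
Let $K$ be a positive solution with scalar $Z_K$, and let $x$ be a pole of $Z_K$. Then
there is a positive solution $K'$ with
$$
Z_{K'}(u)=Z_K(u)\,\frac{(u-x)^2}{(u-q^2x)(u-q^{-2}x)}.
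$$
\end{lemma}
\begin{proof}
The space $W'=\ker(K-x)\subset V\tp W$ is nonzero by Lemma \ref{poles}. The positive
definite operator $Y=SK_2S$ commutes with $K_2$, so it preserves $V\tp W'$. Let $K'$ be
its restriction to this subspace.

To check (\ref{re}) for $K'$, work on $V\tp V\tp V\tp W$. Let $K_3$ be $K$ acting on the
last two factors, and put $Y_2=S_{23}K_3S_{23}$. The operator $S_{12}Y_2S_{12}$ commutes
with $K_3$, because $S_{12}$ and $Y_2$ do. It commutes with $S_{23}$ by the braid relation:
$$
S_{23}S_{12}S_{23}K_3S_{23}S_{12}=S_{12}S_{23}K_3S_{12}S_{23}S_{12}
=S_{12}S_{23}K_3S_{23}S_{12}S_{23}.
$$
Hence it commutes with $Y_2$, and (\ref{re}) for $K'$ follows by restriction.

To compute $Z_{K'}$, take the commuting resolvents $r=(u-K_2)^{-1}$ and $r'=(u-Y)^{-1}$,
and put
$$
\Phi=S+\kappa Yr'=S^{-1}+\kappa ur'.
$$
Since $YS^{-1}=SK_2$, we have $(u-Y)\Phi=uS-YS^{-1}=S(u-K_2)$, that is, $\Phi r=r'S$.
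Using this twice, we get
\begin{equation}\label{key}
r'=\Phi rS^{-1}=SrS^{-1}+\kappa\,r\,r'YS^{-1}=SrS^{-1}+\kappa\,r\,\Phi\,rK_2 .
\end{equation}
The operator $Z'=q^{-2n}+\omega u\,\tau(r')$ on $V\tp W$ commutes with $K$ and restricts
to $Z_{K'}$ on $W'$. By (\ref{markov}), $\tau(\Phi)=qZ'$. Apply $\omega u\,\tau$ to
(\ref{key}), use (\ref{markov}) again, add $q^{-2n}$, and restrict to $W'$. The result is
$$
Z_{K'}=Z_K+\frac{\kappa^2ux}{(u-x)^2}\,Z_{K'} .
$$
This is the claim, since $(u-x)^2-\kappa^2ux=(u-q^2x)(u-q^{-2}x)$.
\end{proof}

\subsection{Solutions with prescribed spectrum}

\begin{propn}\label{young}
For any integers $\la_1\ge\ldots\ge\la_n\ge0$ there is a positive solution $K$ with
$$
Z_K(u)=\prod_{i=1}^n\frac{u-q^{-2}x_i}{u-x_i},\qquad x_i=q^{2(\la_i-i+1)}.
$$
\end{propn}
\begin{proof}
For $\la=0$ take $W=\C$ and $K=1$; both sides equal $(u-q^{-2n})/(u-1)$. Any other
partition is reached by steps $\la_j\mapsto\la_j+1$ in which $j=1$ or $\la_{j-1}>\la_j$.
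Before such a step, $q^{-2}x_i>x_j$ for $i<j$ and $q^{-2}x_i<x_j$ for $i\ge j$. So $x_j$
is a pole of the product, and Lemma \ref{step} applies. Its effect on the product is to
replace $x_j$ by $q^2x_j$, as required.
\end{proof}

\begin{propn}\label{scalars}
The structure map $R\to\B$ is injective.
\end{propn}
\begin{proof}
Choose integers $b_1,\ldots,b_k\ge0$ with $b_i-b_{i+1}\ge n$, and put $\nu_i=q^{2b_i}$.
Let $\la$ consist of $k$ consecutive blocks, the $i$-th being the number
$b_i+n_1+\ldots+n_{i-1}$ repeated $n_i$ times. The product in Proposition \ref{young}
telescopes within each block, and we obtain a positive solution with
$$
Z_K(u)=\prod_{i=1}^k\frac{u-q^{-2n_i}\nu_i}{u-\nu_i}.
$$
By Lemma \ref{poles}, $K=\sum\nu_jP_j$ with complementary projectors $P_j$, some of which
may vanish, and
\begin{equation}\label{res}
\Tr_q(P_j)=\hat n_j\prod_{i\ne j}\frac{\nu_j-q^{-2n_i}\nu_i}{\nu_j-\nu_i}
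=\hat n_j\prod_{i\ne j}\Bigl(1+\frac{\hat n_i\,\omega\nu_i}{\nu_j-\nu_i}\Bigr).
\end{equation}
For any $t\in\C$, make the shift $L=K-t/\omega$, $\mu_i=\nu_i-t/\omega$, as in
\cite{DM1}. By (\ref{re}) and (\ref{hecke}),
$$
SL_2SL_2-L_2SL_2S=\frac t\omega\,(L_2S^2-S^2L_2)=qt\,(L_2S-SL_2).
$$
Moreover, $L=\sum\mu_jP_j$, and (\ref{res}) reads $\Tr_q(P_j)=C_j$. Thus $L$ satisfies
(\ref{ere})--(\ref{tr}), so $\B_0$ acts on the nonzero space $W$ with $R_0$ acting by
evaluation at $(q,t,\mu)$.

An element of $R_0$ that is zero in $\B_0$ must therefore vanish at all these points. For
fixed $q>1$ and $t$, the points $\mu$ are Zariski dense in $\C^k$, because each $b_i$ can
take infinitely many values once $b_{i+1},\ldots,b_k$ are chosen. Hence $R_0\to\B_0$ is
injective. Injectivity survives tensoring with $\C[[h]]$, which is torsion free, and so
flat, over the principal ideal domain $\C[q^{\pm1}]$.
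\end{proof}

\section{Invariants and isotypic components}
\label{sInv}

There is an algebra isomorphism $\U_h\bigl(sl(n)\bigr)\simeq\U\bigl(sl(n)\bigr)[[h]]$
equal to the identity modulo $h$, \cite{Dr}. Through it, $sl(n)$ acts $\C[[h]]$-linearly
on each $T_d$, deforming the usual action on $T_d/hT_d$. By Whitehead's lemma such a
deformation is trivial. So every subquotient $M$ of the module $R\tp T$ or $T$ is the
direct sum of its isotypic components $M^E$, where $E$ runs over the simple finite
dimensional $sl(n)$-modules, and $M\mapsto M^E$ is exact. We write $M^{\rm inv}$ for the
component of the trivial module.

We also use two facts of classical invariant theory, \cite{PV}. The invariants in $\C[\g]$
are generated by the traces $\Tr(X^m)$, $m\ge1$, and each isotypic component of $\C[\g]$
is a finitely generated module over the invariants.

\begin{propn}\label{inv}
Each $\B^E$ is a finitely generated $R$-module, and $\B^{\rm inv}=R\cdot1\simeq R$.
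\end{propn}
\begin{proof}
Let $N=\bigoplus N_d$ be the quotient of $T$ by the homogeneous invariant ideal generated
by the entries of $SL_2SL_2-L_2SL_2S$ and all $\Tr_q(L^m)$, $m\ge1$. Then $N/hN$ is the
quotient of $\C[\g]$ by the ideal generated by all $\Tr(X^m)$, $m\geq1$. By the facts just
recalled, its isotypic components are finite dimensional and its invariants are the
constants. Nakayama's lemma, applied to the finitely generated $\C[[h]]$-modules $N_d^E$,
gives
\begin{equation}\label{nak}
N_d^E=0\ \mbox{ for each $E$ and all large $d$},\qquad N_d^{\rm inv}=0\ \mbox{ for all }d>0.
\end{equation}

Let $\B_{\le d}$ be the $R$-span of the monomials of degree at most $d$ in $\B$. Each
defining relation of $N$ becomes, in $\B$, an element of lower degree. For the quadratic
ones this is (\ref{ere}). The traces $\Tr_q(L^m)$ all lie in $R\cdot1$ by (\ref{tr}),
since (\ref{pol}) expresses $L^m$ through $1,L,\ldots,L^{k-1}$. Therefore
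$\B_{\le d}/\B_{\le d-1}$ is an equivariant quotient of $R\tp N_d$. By (\ref{nak}), each
$\B^E$ lies in some $\B_{\le d}$, of which it is a direct summand, and
$\B^{\rm inv}=\B_{\le0}=R\cdot1$. Finally, $R\cdot 1\simeq R$ by Proposition \ref{scalars}.
\end{proof}

\section{Quantization of semisimple orbits}
\label{sQO}

\begin{thm}[Donin--Mudrov]\label{main}
Let $\mu_1,\ldots,\mu_k$ be distinct complex numbers, and let $n_1,\ldots,n_k\ge0$ be
integers with sum $n$. The $\C[[t,h]]$-algebra $\A$ generated by the entries of $L$
subject to (\ref{ere})--(\ref{tr}) is a free $\C[[t,h]]$-module. It is a
$\U_h(\g)$-equivariant quantization of the orbit $O$ of diagonalizable matrices with
eigenvalues $\mu_i$ of multiplicities $n_i$.
\end{thm}
\begin{proof}
Assigning the given values to the $\mu_i$ defines a homomorphism $R\to\C[[t,h]]$, and
$\A=\C[[t,h]]\tp_R\B$. So $\A$ is a $\U_h(\g)$-module algebra, and
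$\A/(t,h)\A=\C[O]$ by Lemma \ref{classical}. By Proposition \ref{inv},
$\A=\bigoplus_E\A^E$ with each $\A^E$ finitely generated, and
$\A^{\rm inv}=\C[[t,h]]\cdot 1\simeq\C[[t,h]]$. Let
$$
\textstyle\int\colon\A\to\C[[t,h]]
$$
be the projection onto $\A^{\rm inv}$. Modulo $(t,h)$ it becomes an $sl(n)$-invariant
functional on $\C[O]$ with $\int1=1$.

The pairing $\int fg$ on $\C[O]$ is nondegenerate. Indeed, its kernel is a proper
invariant ideal. The zero set of that ideal is nonempty and $SL(n)$-invariant, hence equal
to $O$, so the ideal is zero.

Choose a basis in each $\C[O]^E$ and lift it to $\A^E$. By Nakayama's lemma, the lifts
span $\A$. Let $f_1,\ldots,f_s$ be any finitely many of the basis elements, and let
$\tilde f_1,\ldots,\tilde f_s$ be their lifts. By nondegeneracy there are $g_b\in\C[O]$
with $\int f_ag_b=\delta_{ab}$; lift them to $\tilde g_b\in\A$. The matrix
$\bigl(\int\tilde f_a\tilde g_b\bigr)$ is the identity modulo $(t,h)$, so it is invertible
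over $\C[[t,h]]$. Hence the $\tilde f_a$ are linearly independent, and the lifts form a
basis of $\A$.
\end{proof}

At $h=0$, relation (\ref{ere}) defines the enveloping algebra of $\g$ with the bracket
multiplied by $t$. Freeness is preserved by this specialization, and we recover the
following result of \cite{DM1}.

\begin{corollary}
For $q=1$, relations (\ref{ere})--(\ref{tr}) define a $G$-equivariant quantization of the
Kirillov--Kostant--Souriau bracket on $O$.
\end{corollary}

\begin{remark}
Since $\A$ is free, its $(t,h)$-adic completion is isomorphic to $\C[O][[t,h]]$ as a
module. So the theorem holds whether the algebras are taken complete or not. The proof
also applies without change to eigenvalues $\mu_i\in\C[[t,h]]$ with distinct constant terms.
\end{remark}

\end{document}
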